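# Fourier dimension and exact Fourier decay of the scaling limit of loop-erased random walk in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\eta:[0,T]\to\mathbb R^3$ be the scaling limit of three-dimensional loop-erased random walk in its natural parametrization, and let $\beta$ be the growth exponent. Shiraishi proved that the trace of $\eta$ has Hausdorff dimension $\beta$. We prove that its Fourier dimension is also $\beta$, so that it is a Salem set. We also find the exact decay of the Fourier transform of the occupation measure: almost surely, the maximum of $|\xi|^\beta|\int_0^Te^{i\xi\cdot\eta(t)}dt|^2$ over $R\le|\xi|\le2R$ is asymptotic to $3\sigma^2T\log R$, where $\sigma>0$ is deterministic. Both results hold simultaneously for all subarcs.

## 1 Introduction

### 1.1 Introduction

Erasing the loops of a simple random walk in the order in which they are formed gives the loop-erased random walk (LERW). This article concerns the Fourier analytic size of its scaling limit in three dimensions.

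Let $S$ be a simple random walk on $\mathbb Z^3$ from the origin, let $\tau_m$ be its exit time from the ball of radius $m$, and put $\gamma_m=LE(S[0,\tau_m])$. Kozma [8] proved that $m^{-1}\gamma_m$ converges in law along powers of two to a random compact set $\mathcal K$. The expected length of $\gamma_m$ is $m^{\beta+o(1)}$ for an exponent $\beta\in(1,\frac53]$ [10, 20]. Sapozhnikov and Shiraishi [19] showed that $\mathcal K$ is a simple path with $\dim_H\mathcal K\le\beta$, and Shiraishi [21] proved that
$$\dim_H\mathcal K=\beta\quad\text{almost surely.}\tag{1.1}$$

Li and Shiraishi later obtained sharp one-point estimates [13]. They also proved convergence to a parametrized curve $\eta:[0,T]\to\mathcal K$ [14] and found its Hölder exponent [15]. Hernández-Torres, Li and Shiraishi [5] identified the occupation measure $\mu$ of $\eta$ with a multiple of the $\beta$-dimensional Minkowski content of $\mathcal K$. A characterization of the law of $\mathcal K$ is given in [2].

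The lower bound in (1.1) is an energy estimate, and so controls a Fourier transform only on average over frequencies. The *Fourier dimension* $\dim_FE$ of a compact set $E\subset\mathbb R^3$ is the supremum of those $a\in[0,3]$ for which $E$ carries a probability measure $\nu$ with $|\hat\nu(\xi)|\le C|\xi|^{-a/2}$ for *every* $\xi$. One always has $\dim_FE\le\dim_HE$, and $E$ is a *Salem set* if equality holds [17]. A set with positive and finite Minkowski content can have Fourier dimension zero, as a line segment shows. Our first result strengthens (1.1).

**Theorem 1.1.** *Almost surely, $\dim_F\eta[s,t]=\beta$ for all $0\le s<t\le T$. In particular, $\mathcal K$ is a Salem set.*

It follows from our main result, which gives the logarithmic correction and the constant.

**Theorem 1.2.** *There is a constant $\sigma\in(0,\infty)$ such that, almost surely, for all $0\le s<t\le T$,*
$$\lim_{R\to\infty}\ \frac1{\log R}\ \max_{R\le|\xi|\le2R}\ |\xi|^\beta\Big|\int_s^te^{i\xi\cdot\eta(v)}dv\Big|^2=3\sigma^2(t-s).\tag{1.2}$$
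*If $\eta^*$ is the scaling limit of the forward half of the two-sided LERW (Proposition 4.2), then*
$$\sigma^2=2\beta\,\Gamma(\beta-1)\sin\frac{\pi(\beta-1)}2\ E\,|\eta^*(1)|^{-\beta}.\tag{1.3}$$

Thus $\hat\mu(\xi)=O(|\xi|^{-\beta/2}\sqrt{\log|\xi|})$, and this bound cannot be improved. One consequence is that Marstrand's projection theorem has no exceptional directions for $\mathcal K$.

**Corollary 1.3.** *Almost surely, the orthogonal projection of $\mathcal K$ onto every plane has Hausdorff dimension $\beta$, and the projection of $\mu$ onto every line has a square integrable density.*

The classical model for these results is Kahane's theorem that Brownian images are Salem sets [7]. Shmerkin and Suomala [22] treat a class of random measures built with spatial independence. Neither kind of independence is available for LERW.

### 1.2 Some words about the proof

Put
$$A_t(\xi)=|\xi|^{\beta/2}\int_0^{t\wedge T}e^{i\xi\cdot\eta(s)}ds.\tag{1.4}$$
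Formula (1.2) is what one would get from about $R^3$ independent complex Brownian motions of variance $\sigma^2t$ in place of the processes $A(\xi)$. The proof has three parts.

First, Lawler's theorem on the two-sided LERW [11] implies that, seen from a typical point away from its past, $\eta$ looks like $\eta^*$. The process $\eta^*$ is isotropic and self-similar and has stationary increments. The second moment of its oscillatory integral can therefore be computed exactly. A piece of duration $\ell$ contributes about $\ell^{1/2}$ to (1.4).

Second, we cut the future after time $t$ into pieces whose diameters are small compared with their distances from the past. The time spent within distance $\rho$ of the past is at most about $\rho$. There are thus at most about $\rho^{1-\beta}$ pieces of size $\rho$, contributing $\rho^{1-\beta/2}$ in total. This is summable over dyadic $\rho$ because $\beta<2$. The stopping time argument of John and Nirenberg [6] turns this conditional first moment bound into an exponential tail, which already gives Theorem 1.1.

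Third, we sum exponentials of $\operatorname{Re}A_t(\xi)$ over frequencies. This idea goes back to the work of Salem and Zygmund [18] on random trigonometric polynomials, for which Halász [4] found the exact constant. Our exponentials are not martingales. Nevertheless, Parseval's identity shows that their compensated sum stays almost constant until a single term becomes large. We freeze each term at that moment. Only a power of $\log R$ terms are ever frozen, and the exponential tail is enough to control them.

### 1.3 Structure of the paper

Section 2 collects facts about LERW. Section 3 bounds the time spent near the past. Section 4 constructs $\eta^*$ and compares it with $\eta$. Section 5 proves the exponential tail bounds, and Section 6 proves the results above.

### 1.4 Notation

We write $B(x,r)$ for the open Euclidean ball, $D=B(0,1)$ and $B_m=B(0,m)\cap\mathbb Z^3$. For $A\subset\mathbb Z^3$, $\partial A$ is the outer boundary and $G_A$ is Green's function. A lattice path $\omega$ has length $|\omega|$, weight $6^{-|\omega|}$ and reversal $\omega^R$. Standard random walk estimates are taken from [12].

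Curves are kept constant after their lifetimes. For a curve $w$, set
$$\theta_sw(v)=w(s+v)-w(s),\qquad w^{[a]}(v)=a^{-1}w(a^\beta v),\qquad\|w\|_\ell=\max_{v\le\ell}|w(v)|.$$
Let $\mathcal F_t$ be the completed $\sigma$-field generated by $\eta(s)$, $s\le t$, and let
$$d_t(x)=\operatorname{dist}(x,\eta[0,t]\cup\partial D).$$
Constants $c,C$ may change from line to line and may depend on a fixed small parameter $\varepsilon$.

## 2 Loop-erased random walk

### 2.1 Basic properties

*Reversibility* [9, Lemma 7.2.1]. Among paths with given endpoints there is a bijection $\omega\mapsto\omega'$ that preserves the multiset of directed edges and satisfies $LE(\omega)^R=LE((\omega')^R)$.

*Domain Markov property* [9, Section 7.3]. Condition on $\gamma_m[0,k]=\omega\subset B_m$. The part of $S[0,\tau_m]$ after its last visit to $\omega(k)$ is a simple random walk conditioned to leave $B_m$ before returning to $\omega$. Its loop-erasure is the rest of $\gamma_m$.

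### 2.2 Escape probabilities and hitting estimates

Let $Es(n)$ be the probability that $S[1,\tau_n]$ avoids an independent copy of $\gamma_n$. Then $Es(n)\asymp n^{\beta-2}$ [13, Corollary 1.3]. The same holds if $\gamma_n$ is replaced by the infinite LERW stopped on leaving $B_n$; see [21, Section 2.2] and [16, Corollary 4.5].

We also use [20, Proposition 8.2], restated in [15, Proposition 2.1]. For distinct $z_1,\dots,z_p\in B_m\setminus\{0\}$, the probability that all these points lie on $\gamma_m$ is at most the sum, over their orderings, of
$$C^p\prod_{i=1}^pG_{B_m}(z_{i-1},z_i)\,Es(r_i),\qquad r_i=|z_i-z_{i-1}|\wedge|z_i-z_{i+1}|\wedge\operatorname{dist}(z_i,\partial B_m).\tag{2.1}$$
Here $z_0=0$, and the middle term is omitted when $i=p$.

Let $\mu_m$ give mass $m^{-\beta}$ to each vertex of $m^{-1}\gamma_m$. The next two lemmas follow the arguments of [1] and [20].

**Lemma 2.1.** *For $p\in\mathbb N$, $x\in\mathbb R^3$ and $r\ge1/m$, we have $E\,\mu_m(B(x,r))^p\le C_pr^{\beta p}$.*

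*Proof.* Put $n=rm$, $a=2-\beta<1$ and $\delta(z)=\operatorname{dist}(z,\partial B_m)$. It suffices to bound the sum of (2.1) over distinct points of $B(mx,n)$ by $C_pn^{\beta p}$. Bound $r_i^{-a}$ by the sum of the three corresponding powers, expand, and sum over $z_p,z_{p-1},\dots,z_1$ in turn. Each sum has the form
$$\sum_z|z-z_{i-1}|^{-1-ja}\,\delta(z)^{-la},\qquad l\le1,\quad j+l\le2.$$
The sum of $\delta^{-a}$ over the points of $B_m$ in any ball of radius $s\ge1$ is at most $Cs^{3-a}$. Since $1+2a<3$, a dyadic decomposition bounds the display by $Cn^{2-(j+l)a}$. The numbers $j+l$ add up to $p$, which gives $C_pn^{2p-ap}$. ∎

**Lemma 2.2.** *Given $\gamma_m[0,k]=\omega$, a point $z\in B_m\setminus\omega$ lies on $\gamma_m$ with probability at most $Cd^{\beta-3}$, where $d=\operatorname{dist}(z,\omega\cup\partial B_m)$.*

*Proof.* We may assume that $d$ is large. Let $v=\omega(k)$ and $A=B_m\setminus\omega$. Let $H(y)$ be the probability that the walk from $y$ leaves $B_m$ before visiting $\omega$ at a positive time. Let $g(y)$ be the probability that it leaves $A$ at $v$. Both functions are harmonic in $A$.

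Cut the conditioned walk at its last visit to $z$. The required probability is $H(v)^{-1}$ times the weight of the pairs $(\omega_0,\omega_1)$ such that $\omega_0$ runs from $v$ to $z$ through $A$, $\omega_1$ runs from $z$ to $\partial B_m$ through $A$, and $\omega_1$ avoids $LE(\omega_0)$ after time zero.

Let $\lambda$ be a simple path from $z$, stopped on leaving $B(z,d/8)$, with endpoint $y$. By reversibility, the weight of those $\omega_0$ for which $LE(\omega_0)^R$ begins with $\lambda$ is
$$6^{-|\lambda|}\prod_jG_{A\setminus\lambda[0,j-1]}(\lambda(j),\lambda(j))\cdot P^y\big(S[1,\infty)\text{ first leaves }A\setminus\lambda\text{ at }v\big).$$
By Harnack's inequality, the last factor is at most $Cg(z)$ times the probability of leaving $B(z,d/2)$ before returning to $\lambda$. By transience, this is comparable to the probability of never returning to $\lambda$. Replacing $A$ by $\mathbb Z^3$ in the product, we bound the display by $Cg(z)$ times the probability that the infinite LERW from $z$ begins with $\lambda$.

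Similarly, the weight of those $\omega_1$ that avoid $\lambda$ is at most $CH(z)$ times the probability of avoiding $\lambda$ until leaving $B(z,d/8)$. Summing over $\lambda$ gives the bound $Cd^{\beta-2}g(z)H(z)/H(v)$. The quotient $g(z)H(z)/H(v)$ is the expected number of visits of the conditioned walk to $z$. It is at most $C/d$, by Harnack's inequality and the Markov property on entering $B(z,d/2)$. ∎

### 2.3 The two-sided walk

We call $A\subset\mathbb Z^3$ simply connected if $A$ and its complement are connected. The following is the part of Lawler's theorem that concerns the forward half of the path.

**Theorem 2.3** ([11, Theorem 1]). *There are $\alpha\in(0,\frac12]$, $L_0\ge1$ and a random infinite simple path $\gamma^*$ from the origin with the following property. Let $A$ be finite and simply connected, let $B(z,d)\cap\mathbb Z^3\subset A$, and let $1\le r\le d/L_0$. Consider the loop-erasure of a random walk excursion through $A$ between two distinct points of $\partial A$, conditioned to contain $z$. Take its part from $z$ to the next exit from $B(z,r)$, and translate it by $-z$. This path takes each value with probability $1+O((r/d)^\alpha)$ times the corresponding probability for $\gamma^*$ stopped on leaving $B(0,r)$. The implied constant is universal.*

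### 2.4 The scaling limit

Let $\eta_m(t)=m^{-1}\gamma_m(m^\beta t)$, with linear interpolation, and let $T_m=m^{-\beta}|\gamma_m|$. We use four facts.

**(S1)** As $m\to\infty$ through the reals, $(\eta_m,T_m)$ converges in law to $(\eta,T)$ in the uniform topology. The curve $\eta$ is injective on $[0,T]$, ends on $\partial D$, and has a rotation invariant law. See [14, Theorems 1.2 and 1.3] and [5, Section 1.1 and Theorem 1.7].

**(S2)** There is $c>0$ such that, for each dyadic cube $V\subset D$ whose distance from $\{0\}\cup\partial D$ is at least its side length, almost surely
$$\mu(V)=c\lim_{a\to0}a^{\beta-3}\operatorname{Vol}\{x:\operatorname{dist}(x,\mathcal K\cap V)\le a\}$$
[5, Theorem 1.1].

**(S3)** Almost surely, $\eta$ is $h$-Hölder continuous for every $h<1/\beta$ [15, Theorem 1.1].

**(S4)** Two cubes of the grid $a\mathbb Z^3$ inside $\{\frac13\le|x|<\frac23\}$, with centres at distance $la$, are both hit by $\mathcal K$ with probability at most $Ca^{3-\beta}(1+l)^{\beta-3}$. This is [21, Theorem 3.1.1], or [19, Lemma 7.1] when $l=0$, combined with [13, Corollary 1.3].

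By Lemma 2.1, all moments of $T_m$ are bounded. By (S4), the number of $a$-cubes hit in a region of diameter $r$ has second moment at most $C(r/a)^{3+\beta}a^{3-\beta}$. So (S2) and Fatou's lemma give
$$E\,\mu(V)^2\le Cr^{3+\beta}\tag{2.2}$$
for dyadic cubes $V\subset\{0.35<|x|<0.65\}$ of small side length $r$.

## 3 The time spent near the past

**Proposition 3.1.** *For each $\varepsilon\in(0,\frac12)$ there is a random variable $W\ge1\vee T$, with finite moments of all orders, such that for all $t\ge0$, $x\in\mathbb R^3$ and $0<\rho\le r$,*
$$\operatorname{Leb}\{s\in(t,T):\eta(s)\in B(x,r),\ d_t(\eta(s))<\rho\}\le W\rho^{1-\varepsilon}r^{\beta-1}.\tag{3.1}$$

We first prove a lattice estimate. In this section all lattice paths are rescaled by $1/m$. For $\rho\le1$ and $\rho\le r\le4$, set
$$J_m=\mu_m\{|y|>1-\rho\}+\max_k\,m^{-\beta}\,\#\{j>k:\gamma_m(j)\in B(x,r),\ \operatorname{dist}(\gamma_m(j),\gamma_m[0,k])<\rho\}.$$

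**Lemma 3.2.** *For every $p$, $\ \limsup_mP(J_m>2\rho^{1-\varepsilon}r^{\beta-1})\le C_p\rho^p$.*

*Proof.* Give each vertex of a simple path mass $m^{-\beta}$. Call the path *thin* if each ball of radius $s\ge\rho$ has mass at most $\rho^{-\varepsilon/2}s^\beta$. By Lemma 2.1 and a union bound, $\gamma_m$ is thin with probability at least $1-C_p\rho^p$.

From any point of the layer $\{|y|>1-\rho\}$, the walk leaves $D$ before moving a distance $4\rho$ with probability at least $c$. Hence the number of $\rho$-cubes it visits in the layer has an exponential tail. The first term of $J_m$ is therefore at most $\rho^{\beta-\varepsilon}\le\rho^{1-\varepsilon}r^{\beta-1}$, outside an event of probability $C_p\rho^p$.

For the second term, let $\hat S$ be the reversal of $S[0,\tau_m]$. By reversibility we may take $\gamma_m=LE(\hat S)^R$. From time 1 on, $\hat S$ is a Markov chain, namely the Doob transform of the walk killed outside $D$ by
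$$g(y)=G_{B_m}(0,my)\asymp\frac{\delta(y)}{m|y|+1},\qquad\delta(y)=1-|y|+1/m.$$
We claim that, for large $m$,
$$P^y(\hat S\text{ hits }B(z,5\rho))\le\frac{C\rho}{\rho+|y-z|}+\frac{C\rho}{\rho+|z|}.\tag{3.2}$$
We may assume $|y-z|,|z|\ge100\rho$. By gambler's ruin and the usual hitting estimate, the killed walk hits this ball with probability at most
$$C\Big(1\wedge\frac{\delta(y)}{|y-z|}\Big)\frac\rho{|y-z|}.$$
On the ball, $g/g(y)\le C(1+|y-z|/\delta(y))(1+|y-z|/|z|)$. Multiplying the two bounds gives (3.2).

Fix a thin path $\lambda$. Let $N(\lambda,u)$ be the mass of the vertices of $\lambda\cap B(x,r)$ at distance less than $5\rho$ from the part of $\hat S$ from time $u$ on. Sum (3.2) over these vertices, using dyadic shells and $\beta>1$. For every starting point, the mean of $N$ is at most
$$\Lambda=C\rho^{1-\varepsilon/2}r^{\beta-1}.$$
We may also assume that a single step adds at most $\Lambda$. Restart the chain whenever the mass collected since the last restart exceeds $2\Lambda$. Markov's inequality then gives $P(N>3j\Lambda)\le2^{-j}$.

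Let $u_0=1$. Let $u_{l+1}$ be the first time after $u_l$ at which $\hat S$ has moved a distance $\rho$, or its lifetime if that comes first. The mean number of these times is at most $C\rho^{-2}$, since they delimit disjoint stretches of $S[0,\tau_m]$ of diameter at least $\rho$, apart from the last. Let $\lambda_l$ be the longest thin initial segment of $LE(\hat S[0,u_l])$. By the strong Markov property,
$$N(\lambda_l,u_l)\le\rho^{1-\varepsilon}r^{\beta-1}\quad\text{for all }l,$$
outside an event of probability $C\rho^{-2}\exp(-c\rho^{-\varepsilon/2})$.

Now suppose that $\gamma_m$ is thin, and fix $k<|\gamma_m|$. Let $s$ be the last visit of $\hat S$ to $\gamma_m(k)$, and take the first $u_l\ge s$. The reversal of $\gamma_m[k,|\gamma_m|]$ is a thin initial segment of $LE(\hat S[0,u_l])$, so it is contained in $\lambda_l$. The set $\gamma_m[0,k]$ is visited by $\hat S$ from time $s$ on, so it lies within $3\rho$ of the part of $\hat S$ from time $u_l$ on. Thus the mass counted for this $k$ is at most $N(\lambda_l,u_l)$. ∎

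*Proof of Proposition 3.1.* Let $J(x,r,\rho)$ be the supremum over $t$ of the left side of (3.1). By (S1), Skorokhod's representation and Fatou's lemma, the bound of Lemma 3.2 holds for $J$.

Up to constants, it suffices to consider dyadic $\rho\le1$, dyadic $r\in[\rho,4]$, and $x\in(r/4)\mathbb Z^3\cap B(0,6)$. There are $O(\rho^{-3})$ pairs $(x,r)$ for each $\rho$. Since $J\le T$, all the ratios $J/(\rho^{1-\varepsilon}r^{\beta-1})$ are bounded by
$$2+T\sum_{x,r,\rho}\rho^{-2}\,\mathbf 1\{J(x,r,\rho)>2\rho^{1-\varepsilon}r^{\beta-1}\}.$$
This variable has finite moments of all orders. ∎

Since $\alpha\le\frac12$, (3.1) gives
$$\int_{t\wedge T}^Td_t(\eta(s))^{-\alpha}ds\le CW\quad\text{for all }t.\tag{3.3}$$
In particular $\mu(\partial D)=0$. Hence $t\wedge T=\operatorname{Leb}\{s\le t:\eta(s)\in D\}$ and $A_t(\xi)$ are adapted. From now on, integrals $\int_t^T$ are zero when $t\ge T$.

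## 4 The curve seen from a typical point

### 4.1 Construction of $\eta^*$

Let $\eta_m^*(t)=m^{-1}\gamma^*(m^\beta t)$, taken independent of $\eta_m$. Write $E_m^t$ for the expectation of $m^{-\beta}$ times a sum over $s\in m^{-\beta}\mathbb Z\cap(t,T_m)$.

**Lemma 4.1.** *Fix $t,r>0$ and $\rho\ge2L_0r$. Let $F(\pi,x,w)\in[0,1]$ be a measurable function of a curve $\pi$ on $[0,t]$, a point $x$ and a curve $w$. Suppose that $F$ vanishes unless $\operatorname{dist}(x,\pi\cup\partial D)\ge\rho$, and that it depends on $w$ only up to the first exit from $B(0,r)$. Then, uniformly in $F$ as $m\to\infty$,*
$$E_m^tF(\eta_m|_{[0,t]},\eta_m(s),\theta_s\eta_m)=\big(1+O((r/\rho)^\alpha)\big)\,E_m^tF(\eta_m|_{[0,t]},\eta_m(s),\eta_m^*)+o(1).$$

*Proof.* Let $k=\lceil m^\beta t\rceil$ and $\omega=\gamma_m[0,k]$. Let $X$ be the part of the walk after its last visit to $\omega(k)$. The set $B_m\setminus\omega$ need not be simply connected, so we add a slit. Let $I^+$ and $I^-$ be the two closed halves of the first coordinate axis inside $B_m$. Let $H^\pm$ be the event that $X$ avoids $I^\pm$ or that $k\ge|\gamma_m|$.

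We have $P(H^\pm)\to1$. Indeed, for $0<a<b$, failure of $H^\pm$ implies one of the following:

- $\eta_m[0,t]\subset B(0,b)$;
- $S$ returns to $B_{am}$ after leaving $B_{bm}$;
- $S[0,\tau_m]$ hits the axis outside $B_{am}$.

By (S1), the first event has small limiting probability when $b$ is small. The second has probability at most $Ca/b$. The probability of the third tends to zero by Donsker's theorem, since Brownian motion does not hit lines.

For a lattice point $z$, choose the half-axis on the opposite side from $z$. Its distance from $z$ is $|z|\ge\operatorname{dist}(z,\omega)$. Let $A$ be the component of $z$ in $B_m\setminus(\omega\cup I^\pm)$. It is simply connected. Condition on $\omega$, on $H^\pm$, on the exit point of $X$, and on $z\in LE(X)$. Then $LE(X)$ is a loop-erased excursion through $A$ conditioned to contain $z$, so Theorem 2.3 applies.

Summing over $z$ gives the assertion with the indicator of the chosen event $H^\pm$ inserted on both sides. Removing these indicators costs at most $CE[T_m;(H^+\cap H^-)^c]=o(1)$. ∎

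Choose $t_0>0$ and a continuous function $g:[0,\infty)\to[0,1]$ that vanishes on $[\frac15,\infty)$ and satisfies $Eg(\|\eta\|_{t_0})>0$. Let $\chi:\mathbb R^3\to[0,1]$ be nonzero, continuous, radial and supported in $\{\frac25\le|x|\le\frac35\}$. Define a probability measure on curves by
$$Q(F)=c\,E\Big[g(\|\eta\|_{t_0})\int_{t_0}^T\chi(\eta(s))F(\theta_s\eta)\,ds\Big].$$
Let $Q^{[a]}$ be its image under $w\mapsto w^{[a]}$. The process constructed next is the analogue of the self-similar SLE with stationary increments used by Zhan [23].

**Proposition 4.2.** *The curves $\eta_m^*$ converge in law, locally uniformly, to a continuous process $\eta^*$. On every bounded time interval, $Q^{[a]}$ converges in total variation to the law of $\eta^*$ as $a\to0$. This law is invariant under rotations, under the maps $w\mapsto w^{[a]}$, and under the shifts $\theta_s$. Moreover, $E|\eta^*(1)|^{-\beta}<\infty$.*

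*Proof.* Define $Q_m$ like $Q$, using $\eta_m$ and $E_m^{t_0}$. Then $Q_m\to Q$ weakly by (S1). Apply Lemma 4.1 with $\rho=\frac15$. For small $r$, the laws of $w$ under $Q_m$ and of $\eta_m^*$, both stopped on leaving $B(0,r)$, are at total variation distance at most $Cr^\alpha+o(1)$.

Since $(\eta_m^*)^{[a]}=\eta_{am}^*$, it follows that
$$\kappa(M):=\limsup_nP(\|\eta_n^*\|_1\ge M)\le Cr^\alpha+Q(\|w\|_{(r/M)^\beta}\ge r).$$
Letting $M\to\infty$ and then $r\to0$ shows that $\kappa(M)\to0$.

For small $aM$, the same comparison shows that on $[0,1]$ the law of $\eta_n^*$ is within $C(aM)^\alpha+\kappa(M)+o(1)$ of $Q_{n/a}^{[a]}$ in total variation. The latter law converges weakly to $Q^{[a]}$. So the laws of $\eta_n^*$ on $[0,1]$ are Cauchy in the Prokhorov metric, and their limit is within $C(aM)^\alpha+\kappa(M)$ of $Q^{[a]}$ in total variation. Scaling extends this to every bounded interval and proves scale invariance.

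Rotation invariance is inherited from $Q$. Applying $\theta_v$ under $Q^{[a]}$ amounts to replacing $\chi(\eta(s))$ by $\chi(\eta(s-a^\beta v))$. The effect vanishes as $a\to0$, which proves shift invariance.

Finally, scale invariance, Fatou's lemma and (2.2) give
$$E|\eta^*(1)|^{-\beta}=E\int_0^\infty\mathbf 1\{|\eta^*(v)|<1\}\,dv\le C\liminf_{a\to0}a^{-\beta}E\int\chi(x)\,\mu(B(x,a))\,\mu(dx)<\infty.\qquad∎$$

### 4.2 Conditional comparison and second moments

We take $\eta^*$ independent of $\eta$, and write $E^*$ for expectation over $\eta^*$ alone. Put $L=8L_0$ and $\bar f(x)=E^*f(x,\eta^*)$.

**Proposition 4.3.** *For $t>0$, the conditional mean of the occupation measure of $\eta[t,T]$ given $\mathcal F_t$ has a density $u_t\le Cd_t^{\beta-3}$ on $D$.*

*Let $f(x,w)\ge0$ be a measurable function, which may also depend on $\eta|_{[0,t]}$. Suppose that it depends on $w$ only through $w|_{[0,\ell]}$, and that it vanishes unless $\|w\|_\ell\le r$ and $d_t(x)\ge Lr$. Then*
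$$E\Big[\int_t^Tf(\eta(s),\theta_s\eta)\,ds\,\Big|\,\mathcal F_t\Big]=\int_D\Big(1+O\big((r/d_t(x))^\alpha\big)\Big)\bar f(x)\,u_t(x)\,dx.\tag{4.1}$$

*Proof.* Test Lemma 2.2 against nonnegative bounded continuous functions of the past and of $x$ that vanish when $d_t(x)$ is small, and let $m\to\infty$. This gives the density bound on $\{d_t>0\}$. By (3.3), the set $\{d_t=0\}$ carries no mass.

Let $M_1$ and $M_2$ be the images of the finite measure $\mathbf 1\{t<s<T\}\,dP\,ds$ under
$$(\eta|_{[0,t]},\eta(s),\theta_s\eta|_{[0,\ell]})\qquad\text{and}\qquad(\eta|_{[0,t]},\eta(s),\eta^*|_{[0,\ell]}).$$
For $\rho\ge4L_0r$, let $U$ be the open set $\{\|w\|_\ell<2r,\ d_t(x)>\rho\}$. If $F$ is continuous, takes values in $[0,1]$ and vanishes outside $U$, then Lemma 4.1, (S1) and Proposition 4.2 give
$$|M_1(F)-M_2(F)|\le C(r/\rho)^\alpha M_2(F).$$
By regularity of finite Borel measures, the same holds for Borel functions vanishing outside $U$. Split $f$ over the dyadic ranges $2\rho\le d_t(x)<4\rho$, and multiply it by indicators of events in $\mathcal F_t$. This proves (4.1). ∎

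For a curve $w$, put $Y_\xi^\ell(w)=|\xi|^{\beta/2}\int_0^\ell e^{i\xi\cdot w(v)}dv$.

**Lemma 4.4.** *We have $E^*|Y_\xi^\ell(\eta^*)|^2=\ell\,V(\ell|\xi|^\beta)$, where $V$ is bounded and converges at infinity to the constant $\sigma^2\in(0,\infty)$ in (1.3).*

*Proof.* Write $\varrho=|\eta^*(1)|$ and $\operatorname{sinc}x=(\sin x)/x$. The three invariances in Proposition 4.2 give
$$E^*|Y_\xi^\ell|^2=2|\xi|^\beta\int_0^\ell(\ell-s)\,E^*\operatorname{sinc}(|\xi|s^{1/\beta}\varrho)\,ds=2\ell\,E^*\big[\varrho^{-\beta}k(\ell|\xi|^\beta\varrho^\beta)\big],$$
where
$$k(y)=\int_0^y\Big(1-\frac vy\Big)\operatorname{sinc}(v^{1/\beta})\,dv=\frac\beta y\int_0^y\int_0^{v^{1/\beta}}x^{\beta-2}\sin x\,dx\,dv.$$
Since $1<\beta<2$, the inner integral is bounded and converges to $\Gamma(\beta-1)\sin\frac{\pi(\beta-1)}2$. The lemma follows by dominated convergence. ∎

## 5 Exponential tail bounds

Fix $\varepsilon=\alpha/1000$ and $h=(1-\varepsilon/4)/\beta$. Since $\beta\le\frac53$,
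$$h(1-\varepsilon)\ge\tfrac12+\tfrac1{20},\qquad h(\beta-\varepsilon)\ge1-2\varepsilon.\tag{5.1}$$
Let $W$ be as in Proposition 3.1. For an integer $K\ge1$, define
$$\mathcal G=\{T\le K,\ |\eta(s)-\eta(s')|\le K|s-s'|^h\text{ for all }s,s'\},$$
$$\Omega_t=\{P(\mathcal G\mid\mathcal F_t)\ge\tfrac9{10},\ E[W^2\mid\mathcal F_t]\le K\},\qquad\Omega^K=\mathcal G\cap\bigcap_{t\in\mathbb Q,\,t>0}\Omega_t.$$
By Doob's inequality, $1-P(\Omega^K)\le11P(\mathcal G^c)+EW^2/K$, which tends to zero by (S3). It is therefore enough to prove almost sure statements on $\Omega^K$ for each fixed $K$.

### 5.1 A John–Nirenberg inequality

**Lemma 5.1.** *Let $0\le a<b$ be rational, and let $X$ be an adapted complex process on $[a,b]$ with a deterministic Lipschitz constant. Suppose that a random variable $X_*$ and a number $\Lambda>0$ satisfy*
$$P(|X_*-X_t|>\Lambda\mid\mathcal F_t)\le\tfrac15\quad\text{on }\Omega_t$$
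*for all positive rational $t\in[a,b]$. Then, for $y>0$,*
$$P\Big(\max_{[a,b]}|X-X_a|>3y\Lambda,\ \Omega^K\,\Big|\,\mathcal F_a\Big)\le4e^{-y}.$$

*Proof.* Suppose that $a>0$; the case $a=0$ follows by letting $a\downarrow0$. Take a finite rational grid of $[a,b]$ such that $X$ moves by at most $\Lambda$ between neighbouring points. Let $s_0=a$, and let $s_{j+1}$ be the first grid point after $s_j$ at which $|X-X_{s_j}|>2\Lambda$. Let $E_j$ be the event that $s_j$ exists and that $\Omega_{s_i}$ holds for all $i\le j$.

On $E_{j+1}$, with conditional probability at least $\frac45$ given $\mathcal F_{s_{j+1}}$, we have $|X_*-X_{s_{j+1}}|\le\Lambda$, and hence $|X_*-X_{s_j}|>\Lambda$. Thus
$$\tfrac45P(E_{j+1}\mid\mathcal F_a)\le\tfrac15P(E_j\mid\mathcal F_a).$$
The event in the lemma is contained in $E_{\lfloor y\rfloor}$. ∎

### 5.2 Oscillatory integrals

**Lemma 5.2.** *Let $0<\delta\le1$ and $0<t\le b\le t+\delta$. Put $\bar A(\xi)=\delta^{-1}\int_b^{b+\delta}A_v(\xi)\,dv$. Then*
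$$E\big[\mathbf 1_{\mathcal G}|\bar A(\xi)-A_t(\xi)|\ \big|\ \mathcal F_t\big]\le C_K\,\delta^{1/2-2\varepsilon}\,E[W\mid\mathcal F_t].\tag{5.2}$$
*Let $\Xi$ be a finite subset of a translate of $n^{-1}\mathbb Z^3$, where $n\ge1$, and let $(c_\xi)_{\xi\in\Xi}$ be $\mathcal F_t$-measurable. Then, for $0<\kappa\le1$,*
$$E\Big[\mathbf 1_{\mathcal G}\Big|\sum_\xi c_\xi(\bar A(\xi)-A_t(\xi))\Big|\ \Big|\ \mathcal F_t\Big]\le C_K\Big(\kappa^{1/20}\|c\|_1E[W\mid\mathcal F_t]+\kappa^{-3}n^{3/2}\|c\|_2\Big).\tag{5.3}$$

*Proof.* Let $\psi(x)=\sum c_\xi|\xi|^{\beta/2}e^{i\xi\cdot x}$. Let $\ell$ range over $\{\delta2^{-j}:j\ge0\}$, and put $r_\ell=K\ell^h$.

Work on $\mathcal G$ and fix $v\in[b,b+\delta]$. The intervals $[s,s+\ell]$ with $s=v-i\ell$, $i\ge1$, form a dyadic system. Call such an interval *admissible* if $s\ge t$ and $d_t(\eta(s))\ge Lr_\ell$. An admissible interval ends before $T$, because $\eta(T)\in\partial D$. Every $s\in(t,v)$ with $d_t(\eta(s))>0$ belongs to an admissible interval. So the maximal admissible intervals partition $(t,v\wedge T)$ up to a null set.

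For $s\in[t,v]$ we have $d_t(\eta(s))\le|\eta(s)-\eta(t)|\le2r_\delta$. Hence no interval of length $\delta$ is admissible. A maximal admissible interval $[s,s+\ell]$ therefore has a parent, which either starts before $t$ or starts at a point where $d_t<Lr_{2\ell}$. In both cases $\eta(s)$ lies in the $\mathcal F_t$-measurable set
$$D_\ell=\{x\in D:\ |x-\eta(t)|<3Lr_\delta,\ \ Lr_\ell\le d_t(x)<3Lr_\ell\}.$$
Since $\delta$ is a multiple of $\ell$, averaging over $v$ gives
$$\mathbf 1_{\mathcal G}\Big|\sum c_\xi(\bar A(\xi)-A_t(\xi))\Big|\le\sum_\ell\frac1\ell\int_t^T\mathbf 1\{\eta(s)\in D_\ell,\ \|\theta_s\eta\|_\ell\le r_\ell\}\,\Big|\int_s^{s+\ell}\psi(\eta(s'))\,ds'\Big|\,ds.$$
By (4.1), the conditional mean of the right side is at most
$$C\sum_\ell\frac1\ell\int_{D_\ell}q_\ell\,u_t\,dx,\qquad q_\ell(x)=E^*\Big|\sum_\xi c_\xi e^{i\xi\cdot x}Y_\xi^\ell(\eta^*)\Big|.\tag{5.4}$$

Lemma 4.4 gives $q_\ell\le C\ell^{1/2}\|c\|_1$. By (3.1), the term of index $\ell$ in (5.4) is thus at most
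$$C_K\|c\|_1\,E[W\mid\mathcal F_t]\,\ell^{h(1-\varepsilon)-1/2}\,\delta^{h(\beta-1)}.$$
By (5.1), summing over all $\ell$ proves (5.2), and summing over $\ell<\kappa$ gives the first term of (5.3).

For $\ell\ge\kappa$, Parseval's identity on $[-\pi n,\pi n]^3$ and Lemma 4.4 give $\int_Dq_\ell^2\le Cn^3\|c\|_2^2$. On $D_\ell$ we have $u_t\le Cr_\ell^{\beta-3}\le C\ell^{-2}$. So the term of index $\ell$ is at most $C\ell^{-3}n^{3/2}\|c\|_2$. Summing gives the second term of (5.3). ∎

**Proposition 5.3.** *For rational $a\ge0$, all $\xi$ and all $y>0$,*
$$P\Big(\sup_{v\ge a}|A_v(\xi)-A_a(\xi)|>C_Ky,\ \Omega^K\,\Big|\,\mathcal F_a\Big)\le4Ke^{-y}.\tag{5.5}$$
*Moreover, there is an almost surely finite $C_*$ such that*
$$|A_t(\xi)-A_s(\xi)|\le C_*|t-s|^{1/2-2\varepsilon}\log|\xi|\qquad\text{for all }s,t\ge0\text{ and }|\xi|\ge2.\tag{5.6}$$

*Proof.* Let $\delta\le1$ be rational. By (5.2) and Markov's inequality, Lemma 5.1 applies on $[a,a+\delta]$ with $X_*=\bar A(\xi)$ and $\Lambda=C_K\delta^{1/2-2\varepsilon}$. Hence
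$$P\Big(\max_{a\le v\le a+\delta}|A_v(\xi)-A_a(\xi)|>C_Ky\,\delta^{1/2-2\varepsilon},\ \Omega^K\,\Big|\,\mathcal F_a\Big)\le4e^{-y}.\tag{5.7}$$
Using $K$ consecutive intervals of length one gives (5.5).

Apply (5.7) with $y=10n$ to all $\xi\in2^{-n}\mathbb Z^3$ with $|\xi|\le2^{n+2}$, and to all dyadic intervals in $[0,K]$ of length between $4^{-n}$ and 1. There are at most $C_K2^{8n}$ choices, so the Borel–Cantelli lemma applies.

Now let $2^n\le|\xi|\le2^{n+1}$ and $s<t\le T$. Moving $\xi$ to the grid changes $\int_s^te^{i\xi\cdot\eta}$ by at most $C2^{-n}(t-s)$. An interval of length at most one is covered by two dyadic intervals of comparable length. This proves (5.6) for $t-s\ge4^{-n}$ and large $n$. For shorter intervals, and for bounded $\xi$, use the trivial bound $|\xi|^{\beta/2}(t-s)$. ∎

Estimate (5.6) is an irregularity estimate in the sense of Catellier and Gubinelli [3].

### 5.3 A law of large numbers along the curve

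**Proposition 5.4.** *Let $0<\ell,r\le1$. Let $f(x,w)\in[0,1]$ be a deterministic measurable function that depends on $w$ only through $w|_{[0,\ell]}$ and vanishes unless $\|w\|_\ell\le r$. Put*
$$U_t=\int_0^{t\wedge T}\big(f(\eta(s),\theta_s\eta)-\bar f(\eta(s))\big)\,ds.$$
*Then, for $y\ge1$,*
$$P\Big(\sup_t|U_t|>C_Ky\,(\ell+r^\alpha)^{1/2},\ \Omega^K\Big)\le4e^{-y}.$$

*Proof.* Use (4.1) where $d_t\ge Lr$, and use $|f-\bar f|\le1\le(Lr/d_t)^\alpha$ elsewhere. With (3.3), this gives for $t>0$
$$\big|E[U_\infty-U_t\mid\mathcal F_t]\big|\le Cr^\alpha E[W\mid\mathcal F_t].$$
Let $U'_s$ denote the integrand, set to zero for $s\ge T$. It is $\mathcal F_{s+\ell}$-measurable and bounded by $\mathbf 1\{s<T\}$. In the identity
$$(U_\infty-U_t)^2=2\int_t^\infty U_s'\,(U_\infty-U_s)\,ds,$$
condition the integrand on $\mathcal F_{s+\ell}$. Since $|U_{s+\ell}-U_s|\le\ell$ and $T\le W$, we obtain
$$E[(U_\infty-U_t)^2\mid\mathcal F_t]\le C(\ell+r^\alpha)\,E[W^2\mid\mathcal F_t].$$
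Now apply Lemma 5.1 on $[0,K+1]$ to the adapted process $X_t=U_{(t-\ell)\vee0}$, with $X_*=U_\infty$. ∎

## 6 The exact rate of decay

Throughout this section,
$$R_n=2^{n/2},\qquad\mathbb A_n=\{R_n\le|\xi|\le R_{n+1}\},\qquad\ell=n^{-1000/\alpha},\qquad r=\ell^{1/2}.$$
Note that $\ell\le n^{-2000}$, $\ell^{-\varepsilon}=n$ and $r^\alpha=n^{-500}$. By (5.6) and (S3), almost surely for all large $n$,
$$|A_{s+\ell}(\xi)-A_s(\xi)|^2\le n^{10}\ell\quad\text{and}\quad\|\theta_s\eta\|_\ell\le r\qquad\text{for all }s\ge0,\ \xi\in\mathbb A_n.\tag{6.1}$$

### 6.1 Quadratic variation

For $\xi\in\mathbb A_n$, let $\mathcal W_\xi$ be the set of curves $w$ with $|Y_\xi^\ell(w)|^2\le n^{10}\ell$ and $\|w\|_\ell\le r$. Put
$$v_n(\xi)=\ell^{-1}E^*\big[|Y_\xi^\ell(\eta^*)|^2;\ \eta^*\in\mathcal W_\xi\big].$$

**Lemma 6.1.** *We have $v_n\le\sigma^2+o(1)$ uniformly on $\mathbb A_n$, and the average of $|v_n-\sigma^2|$ over $\mathbb A_n$ tends to zero.*

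*Proof.* By Lemma 4.4, $v_n(\xi)\le V(\ell|\xi|^\beta)=\sigma^2+o(1)$. It remains to show that the average of $V(\ell|\xi|^\beta)-v_n(\xi)$ tends to zero.

By scaling, this average is at most $E^*[\Pi_n;\mathcal N_n]$. Here $\Pi_n$ is the average of $|Y_\xi^1(\eta^*)|^2$ over the shell $\ell^{1/\beta}\mathbb A_n$. The event $\mathcal N_n$ is that $\|\eta^*\|_1>\ell^{1/2-1/\beta}$, or that $|Y_\xi^1(\eta^*)|>n^5$ for some $\xi$ in that shell.

By (5.6), the property
$$\sup_{|\xi|\ge2}|Y_\xi^1(w)|/\log|\xi|<\infty$$
holds for $w=(\theta_s\eta)^{[a]}$ whenever $s+a^\beta\le T$. Its $Q^{[a]}$-probability therefore tends to one as $a\to0$. By the convergence in total variation in Proposition 4.2, it holds almost surely for $\eta^*$. Hence $P(\mathcal N_n)\to0$.

Put $R=\ell^{1/\beta}R_n$. Dominating the indicator of the shell by a Gaussian gives
$$\Pi_n\le CR^\beta\int_0^1\!\!\int_0^1e^{-R^2|\eta^*(s)-\eta^*(s')|^2}ds\,ds'\le C\int_0^1\Big(R^\beta\int_0^\infty e^{-R^2|\theta_s\eta^*(v)|^2}dv\Big)ds.$$
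The law of the expression in parentheses depends on neither $s$ nor $R$, and its mean is $cE|\eta^*(1)|^{-\beta}<\infty$. So the variables $\Pi_n$ are uniformly integrable, and $E^*[\Pi_n;\mathcal N_n]\to0$. ∎

For the rest of Sections 6.1 and 6.2, fix a phase $\phi\in\mathbb R$ and deterministic sets $\Xi_n\subset\mathbb A_n$. We assume that $\Xi_n$ lies in a translate of $n^{-1}\mathbb Z^3$ and has cardinality $N\ge cR_n^3$. Thus $\log N=(3+o(1))\log R_n$. Write
$$X_t(\xi)=\operatorname{Re}\big(e^{i\phi}A_t(\xi)\big),\qquad\Delta_s(\xi)=X_{s+\ell}(\xi)-X_s(\xi),$$
$$b_s(\xi)=\ell^{-1}\Big(\Delta_s(\xi)^2-\tfrac12v_n(\xi)\big((s+\ell)\wedge T-s\wedge T\big)\Big).$$

**Lemma 6.2.** *Almost surely, for all large $n$, we have $|\int_Ib_s(\xi)\,ds|\le n^{-200}$ for every $\xi\in\Xi_n$ and every interval $I\subset[0,\infty)$.*

*Proof.* Apply Proposition 5.4 with $y=n^2$ to
$$f(x,w)=n^{-10}\ell^{-1}\Big(\operatorname{Re}\big(e^{i\phi+i\xi\cdot x}Y_\xi^\ell(w)\big)\Big)^2\,\mathbf 1\{w\in\mathcal W_\xi\}.$$
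By a union bound and Borel–Cantelli, on $\Omega^K$ we eventually have $n^{10}\sup_t|U_t|\le C_Kn^{-238}$ for all $\xi\in\Xi_n$.

By (6.1), $n^{10}f(\eta(s),\theta_s\eta)=\ell^{-1}\Delta_s^2$ for $s\le T-\ell$. The interval $[T-\ell,T]$ contributes $O(n^{10}\ell)$. Since $(\operatorname{Re}z)^2=\frac12|z|^2+\frac12\operatorname{Re}z^2$, we have
$$n^{10}\bar f(x)=\tfrac12v_n(\xi)+\operatorname{Re}\big(v'e^{2i\xi\cdot x}\big),$$
where $v'$ does not depend on $x$ and $|v'|\le C$. By (5.6), the integral of the last term along any subarc is $O(nR_n^{-\beta/2})$. ∎

### 6.2 Exponential sums over frequencies

Fix rational numbers $a\ge0$ and $y>0$, and put $\lambda=y\sqrt{\log R_n}$. For $t\ge a$, define
$$M_t(\xi)=\exp\Big(\lambda\big(X_t(\xi)-X_a(\xi)\big)-\tfrac14\lambda^2v_n(\xi)(t\wedge T-a\wedge T)\Big).$$
With a large constant $p$, chosen below, set
$$\zeta_\xi=\inf\{t\ge a:M_t(\xi)=Nn^{-p}\},\qquad Z_t=\frac1N\sum_{\xi\in\Xi_n}M_{t\wedge\zeta_\xi}(\xi).$$

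**Proposition 6.3.** *Almost surely, as $n\to\infty$,*
$$\sup_{t\ge a}|Z_t-1|\to0,\tag{6.2}$$
$$\max_{\xi\in\Xi_n}\,\sup_{t\ge a}\,\log M_t(\xi)\le(3+o(1))\log R_n.\tag{6.3}$$

*Proof.* We work on $\Omega^K$, with $K>a$. All processes are then constant after time $K$. Let $\zeta=\inf\{t\ge a:Z_t=2\}$.

*The linear term.* The coefficients $c_\xi(s)=N^{-1}M_s(\xi)\mathbf 1\{s<\zeta_\xi\wedge\zeta\}$ are $\mathcal F_s$-measurable. They satisfy $\|c\|_1\le2$ and $\|c\|_\infty\le n^{-p}$, so $\|c\|_2^2\le2n^{-p}$.

Apply (5.3) with $\delta=1$ and $b=s+\ell$, once at $t=s$ and once at $t=s+\ell$. Take $\kappa=(\ell n^{-4})^{20}$. If $p$ is large enough in terms of $\alpha$, we obtain
$$E\Big[\mathbf 1_{\mathcal G}\Big|\sum_\xi c_\xi(s)\Delta_s(\xi)\Big|\Big]\le C_K\,\ell n^{-4}.$$
By Markov's inequality and Borel–Cantelli, for all large $n$,
$$\frac1\ell\int_a^K\Big|\sum_\xi c_\xi(s)\Delta_s(\xi)\Big|\,ds\le n^{-2}.\tag{6.4}$$

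*Proof of (6.2).* The rest of this step is pathwise. Fix $\xi\in\Xi_n$ and $t\in[a,\zeta\wedge K]$, and put $t'=t\wedge\zeta_\xi$. Since $\lambda=O(\sqrt n)$, (5.6) gives
$$M_{s'}=M_s\big(1+O(n^{-40})\big)\qquad\text{when }|s-s'|\le n^{-100}.\tag{6.5}$$
By (6.1) and Taylor's formula,
$$\frac{M_{s+\ell}-M_s}\ell=M_s\Big(\frac\lambda\ell\Delta_s+\frac{\lambda^2}2b_s+O(n^{17}\ell^{1/2})\Big).$$
Integrate over $[a,t']$. By (6.5), the left side becomes $M_{t'}(1+O(n^{-40}))-1+O(n^{-40})$.

On the right side, cut $[a,t']$ at the points $t_j=a+jn^{-100}$. By Lemma 6.2, (6.5) and the bound $|b_s|\le2n^{10}$, the integral of $M_sb_s$ over the piece starting at $t_j$ is $O(n^{-130})M_{t_j}$. Consequently,
$$M_{t'}\big(1+O(n^{-40})\big)=1+O(n^{-40})+\frac\lambda\ell\int_a^{t'}M_s\Delta_s\,ds+O(n^{-129})\sum_{t_j<t'}M_{t_j}.$$
The error terms are uniform in $\xi$ and $t$.

Average over $\xi$. The integral term is at most $\lambda n^{-2}$ in absolute value, by (6.4). The last term is $O(Kn^{-29})$, because $Z_{t_j}\le2$ and there are $O(Kn^{100})$ points $t_j$. Thus $|Z_t-1|=O(1/n)$ for $t\le\zeta\wedge K$. This forces $\zeta=\infty$ for large $n$, and proves (6.2).

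*Proof of (6.3).* Before time $\zeta_\xi$ we have $M_t(\xi)\le N$, so only the frozen frequencies need attention. Let $F_\xi=\{\zeta_\xi<\infty,\ \zeta_\xi\le\zeta\}$. Each frozen term contributes $n^{-p}$ to $Z$, and hence
$$\sum_\xi\mathbf 1_{F_\xi}\le2n^p.$$
Let $\zeta_\xi'$ be $\zeta_\xi$ rounded up to a multiple of $2^{-n}$. It is a stopping time whose finite values are rational, and $F_\xi\in\mathcal F_{\zeta_\xi'}$. By (5.5),
$$\sum_\xi P\Big(F_\xi,\ \sup_{v\ge\zeta_\xi'}|A_v(\xi)-A_{\zeta_\xi'}(\xi)|>C_K(p+2)\log n,\ \Omega^K\Big)\le8Kn^{-2}.$$
Between $\zeta_\xi$ and $\zeta_\xi'$, the process $A(\xi)$ moves by at most 1. Since $\zeta=\infty$ eventually, Borel–Cantelli gives
$$\log M_t(\xi)\le\log N+O(\lambda\log n)$$
for all $\xi\in\Xi_n$ and $t\ge a$. This is (6.3). ∎

### 6.3 Proofs of the main results

*Proof of Theorem 1.2.* Put
$$m_n(s,t)=\frac{\max_{\xi\in\mathbb A_n}|A_t(\xi)-A_s(\xi)|}{\sqrt{\log R_n}}.$$
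We use Proposition 6.3 for all rational $a,y,\phi$ and for the two sequences $(\Xi_n)$ chosen below. These countably many statements hold on one event of probability one. By (6.3) and Lemma 6.1, uniformly in $\xi\in\Xi_n$ and $v\in[a,T]$,
$$X_v(\xi)-X_a(\xi)\le\Big(\frac3y+\frac{y\sigma^2(v-a)}4+o(1)\Big)\sqrt{\log R_n}.\tag{6.6}$$
Fix $a<t\le T$ with $a$ rational, and put
$$y_*=\frac{2\sqrt3}{\sigma\sqrt{t-a}}.$$

*Upper bound.* Take $\Xi_n=\mathbb A_n\cap n^{-1}\mathbb Z^3$. Let $y\to y_*$ in (6.6), and let $\phi$ range over finer and finer finite sets of phases. This gives
$$\limsup_n\frac{\max_{\xi\in\Xi_n}|A_t(\xi)-A_a(\xi)|}{\sqrt{\log R_n}}\le\sqrt{3\sigma^2(t-a)}.$$

To pass to all $\xi\in\mathbb A_n$, let $F(\xi)=\int_a^te^{i\xi\cdot\eta(s)}ds$. Since $\eta$ stays in $\overline D$, each partial derivative of $F$ is the convolution of $F$ with a fixed Schwartz function. By (5.6), both $F$ and $\nabla F$ are therefore $O(|\xi|^{-\beta/2}\log|\xi|)$. Every point of $\mathbb A_n$ lies within $C/n$ of $\Xi_n$, and over this distance $A_t(\xi)-A_a(\xi)$ changes by $O(1)$. Hence
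$$\limsup_nm_n(a,t)\le\sqrt{3\sigma^2(t-a)}.$$

*Lower bound.* By Lemma 6.1, $v_n=\sigma^2+o(1)$ uniformly on a subset of $\mathbb A_n$ having at least half its volume. By averaging, some translate of $\mathbb Z^3$ has at least $cR_n^3$ points in this subset. Let $\Xi_n$ consist of these points, and take $\phi=0$. We write $M^y$ to display the parameter $y$.

Given a rational $y<y_*$, choose a rational $y'\in(y,y_*)$ and put $z=y/y'$. Use (6.6) with $y'$. Uniformly in $\xi\in\Xi_n$ and $v\in[a,t]$, we get
$$\frac{\log M_v^y(\xi)}{\log R_n}\le3z+\frac{y(y'-y)\sigma^2(t-a)}4+o(1)\le3-3(1-z)^2+o(1).$$
So for large $n$ no frequency is frozen by time $t$, and (6.2) gives
$$\frac1N\sum_{\xi\in\Xi_n}M_t^y(\xi)\to1.$$

Apply this to two rational values $y_1<y_2<y_*$. Some $\xi\in\Xi_n$ must satisfy $M_t^{y_2}(\xi)\ge(1-o(1))M_t^{y_1}(\xi)$. For this $\xi$,
$$X_t(\xi)-X_a(\xi)\ge\Big(\frac{(y_1+y_2)\sigma^2(t-a)}4-o(1)\Big)\sqrt{\log R_n}.$$
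Letting $y_1,y_2\uparrow y_*$ gives $\liminf_nm_n(a,t)\ge\sqrt{3\sigma^2(t-a)}$.

*All intervals and all radii.* We have shown that, almost surely, $m_n(a,t)\to\sqrt{3\sigma^2(t-a)}$ for all rational $a\ge0$ and all real $t\in(a,T]$. For irrational $s<t$, use
$$|m_n(s,t)-m_n(a,t)|\le m_n(a,s)$$
and let rational $a$ increase to $s$. Finally, each shell $\{R\le|\xi|\le2R\}$ contains one of the shells $\mathbb A_n$ and is covered by three consecutive ones. This proves (1.2). ∎

*Proof of Theorem 1.1.* By (1.2), the normalized occupation measure of $\eta[s,t]$ has Fourier transform $O(|\xi|^{-a/2})$ for every $a<\beta$. With the upper bound from [19],
$$\beta\le\dim_F\eta[s,t]\le\dim_H\mathcal K\le\beta.\qquad∎$$

*Proof of Corollary 1.3.* The Fourier transform of the projection of $\mu$ onto a subspace is the restriction of $\hat\mu$ to that subspace. On every plane through the origin, (1.2) gives $\int|\hat\mu(\xi)|^2|\xi|^{a-2}d\xi<\infty$ for $0<a<\beta$. So the projected measure has finite $a$-energy, and the projected set has dimension at least $\beta$ [17]. Projections do not increase dimension. On every line through the origin, $\hat\mu$ is square integrable because $\beta>1$. ∎

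**Remark 6.4.** The exponent $\beta/2$ is optimal among all probability measures on $\mathcal K$. Theorem 1.2 shows that the factor $\sqrt{\log|\xi|}$ is necessary for the natural measure $\mu$. We do not know whether some other measure on $\mathcal K$ avoids it.

## References

1. M. T. Barlow and R. Masson. Exponential tail bounds for loop-erased random walk in two dimensions. *Ann. Probab.* 38 (2010).
2. G. Cai, X. Li and D. Shiraishi. Characterization and scaling limit of three-dimensional loop-erased random walk and random-walk loop-catchers. arXiv:2610.12047.
3. R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. *Stochastic Process. Appl.* 126 (2016).
4. G. Halász. On a result of Salem and Zygmund concerning random polynomials. *Studia Sci. Math. Hungar.* 8 (1973).
5. S. Hernández-Torres, X. Li and D. Shiraishi. Sharp one-point estimates and Minkowski content for the scaling limit of three-dimensional loop-erased random walk. arXiv:2403.07256.
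6. F. John and L. Nirenberg. On functions of bounded mean oscillation. *Comm. Pure Appl. Math.* 14 (1961).
7. J.-P. Kahane. *Some Random Series of Functions*, 2nd ed. Cambridge University Press, 1985.
8. G. Kozma. The scaling limit of loop-erased random walk in three dimensions. *Acta Math.* 199 (2007).
9. G. F. Lawler. *Intersections of Random Walks*. Birkhäuser, 1991.
10. G. F. Lawler. Loop-erased random walk. In *Perplexing Problems in Probability*. Birkhäuser, 1999.
11. G. F. Lawler. The infinite two-sided loop-erased random walk. *Electron. J. Probab.* 25 (2020). arXiv:1802.06667.
12. G. F. Lawler and V. Limic. *Random Walk: A Modern Introduction*. Cambridge University Press, 2010.
13. X. Li and D. Shiraishi. One-point function estimates for loop-erased random walk in three dimensions. *Electron. J. Probab.* 24 (2019). arXiv:1807.00541.
14. X. Li and D. Shiraishi. Convergence of three-dimensional loop-erased random walk in the natural parametrization. arXiv:1811.11685.
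15. X. Li and D. Shiraishi. The Hölder continuity of the scaling limit of three-dimensional loop-erased random walk. *Electron. J. Probab.* 27 (2022). arXiv:2111.04977.
16. R. Masson. The growth exponent for planar loop-erased random walk. *Electron. J. Probab.* 14 (2009).
17. P. Mattila. *Fourier Analysis and Hausdorff Dimension*. Cambridge University Press, 2015.
18. R. Salem and A. Zygmund. Some properties of trigonometric series whose terms have random signs. *Acta Math.* 91 (1954).
19. A. Sapozhnikov and D. Shiraishi. On Brownian motion, simple paths, and loops. *Probab. Theory Related Fields* 172 (2018).
20. D. Shiraishi. Growth exponent for loop-erased random walk in three dimensions. *Ann. Probab.* 46 (2018).
21. D. Shiraishi. Hausdorff dimension of the scaling limit of loop-erased random walk in three dimensions. *Ann. Inst. Henri Poincaré Probab. Stat.* 55 (2019). arXiv:1604.08091.
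22. P. Shmerkin and V. Suomala. Spatially independent martingales, intersections, and applications. *Mem. Amer. Math. Soc.* 251 (2018).
23. D. Zhan. Optimal Hölder continuity and dimension properties for SLE with Minkowski content parametrization. *Probab. Theory Related Fields* 175 (2019).
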